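# A short proof of the sum rules for the O(1) loop model on a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco, Zinn-Justin and Zuber found that the components of the ground state of the inhomogeneous O(1) loop model on a cylinder add up to a product of two Schur polynomials. We give a short, unconditional proof that treats odd and even circumference together. It uses one lemma on arc lengths, two identities for a pair of tiles, and a degree count. The only outside inputs are elementary facts about finite Markov chains and the definition of a Schur polynomial as a ratio of determinants.

## 1. The theorem and its history

Mark points $1,\dots,L$ (read modulo $L$) from left to right on the bottom boundary of a half-infinite cylinder. Regard the end at infinity as the puncture of a disc. A *link pattern* is a set of $\lfloor L/2\rfloor$ disjoint arcs joining marked points in pairs, up to isotopy in the punctured disc. If $L$ is odd, the remaining point, the *defect*, is joined to the puncture by a line that avoids the arcs and whose winding is ignored.

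An arc separates a cyclic interval $a,a+1,\dots,b$ from the puncture, and we write it as $a\to b$. Let $\pi_0$ be the pattern with arcs $L+1-j\to j$ for $1\le j\le L/2$.

There are two square tiles. In terms of the midpoints of their sides,

- tile $A$ joins north to east and south to west, and has weight $p_j$ in column $j$;
- tile $B$ joins north to west and south to east, and has weight $1-p_j$.

The transfer matrix $T$ glues a row of $L$ tiles below a pattern, erases all closed loops, and sums over the $2^L$ rows with these weights. Put

$$
q=e^{-2\pi i/3},\qquad [x,y]=\frac{qx-q^{-1}y}{q-q^{-1}},\qquad
p_j=\frac{[z_j,t]}{[t,z_j]},\qquad
\Delta(z_1,\dots,z_L)=\prod_{i<j}[z_i,z_j].
$$

Let $s_\lambda,s_\mu$ be the Schur polynomials in $z_1,\dots,z_L$ of the partitions

$$
\lambda_j=\lfloor (L-j)/2\rfloor,\qquad \mu_j=\lceil (L-j)/2\rceil\qquad(1\le j\le L).
$$

**Theorem.** *For every $L\ge1$, the solutions of $T\Psi=\Psi$ over $\mathbb C(t,z_1,\dots,z_L)$ form a line, and exactly one of them has $\Psi_{\pi_0}=\Delta$. Its components are homogeneous polynomials in $z$ of degree $\binom L2$, independent of $t$ and with no common factor. Their sum is*

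$$
\sum_\pi\Psi_\pi=3^{-\lfloor (L-1)^2/4\rfloor}\,s_\lambda\,s_\mu. \tag{1}
$$

This is the main result of [DZZ], including its normalisation. In the notation of that paper, the right side is $3^{-n^2}s_{Y'_n}s_{Y_{n+1}}$ for $L=2n+1$ and $3^{-n(n-1)}s_{Y_n}s_{Y'_n}$ for $L=2n$. The opposite convention for the tiles is the mirror image of ours. It reverses the order of the variables in $\Delta$ and leaves (1) unchanged.

### Previous work

The proof in [DZZ] uses skein relations to map size $L$ to size $L+1$. It reduces the even case to the odd case, and the odd case to the sum rule for the unpunctured disc [DZ]. That sum rule rests on the Bethe ansatz and the Izergin–Korepin determinant. As the authors state, their argument makes two assumptions: that $s_\lambda$ and $s_\mu$ are coprime, and that the ground state has the minimal degree $\binom L2$.

Kasatani and Pasquier [KP] constructed the polynomial ground state using wheel conditions and Kazhdan–Lusztig bases. Al Qasimi, Nienhuis and Stokman [ANS] proved existence and uniqueness in degree $\binom L2$, together with the relations between sizes $L$ and $L+1$. They treat the O(1) model in their Section 5, and general loop weights by means of Macdonald polynomials. Shigechi and Uchiyama [SU] rederived the even sum rule from the qKZ equations without passing through odd sizes. The homogeneous specialisation also follows from the Razumov–Stroganov correspondence, proved by Cantini and Sportiello [CS].

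### What is new

The contribution is the proof in §§2–5, which assumes none of these results. It makes three simplifications.

1. One short lemma on the total length of the arcs gives both uniqueness and polynomiality of the ground state. It replaces the analysis by Dyck paths and puncture positions in [ANS, Appendix A].
2. The two identities needed for $T$ are both read off from the single polynomial $1-(1-a)b$.
3. The sum is identified by its total degree, for both parities at once. This removes the skein maps, the unpunctured sum rule, the Izergin–Korepin determinant and the coprimality hypothesis. No Hecke algebra representation theory takes their place.

Several ideas are borrowed. The exchange relation and the reduction from $L$ to $L-2$ go back to [DZ] and are used on the cylinder in [DZZ, SU]. Computing all components from the nested one appears in [DZZ, KP, ANS]. The Schur recursion (8) is also well known. All are proved below.

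Section 6, which is not needed for the theorem, derives the homogeneous sum rules and those for the odd spin chain.

For $L=1$ there is one pattern and the theorem is trivial. From now on $L\ge2$.

## 2. The area lemma

The *length* of an arc $a\to b$ is the number of steps from $a$ to $b$. An arc of length $1$ is *short*. The *area* $|\pi|$ is the sum of the lengths of the arcs of $\pi$.

Two arcs are either nested or *side by side*, meaning that their intervals are disjoint. A *rainbow* is a pattern whose arcs are pairwise nested. The rainbows are the $L$ rotations of $\pi_0$.

For $i$ modulo $L$, the Temperley–Lieb map $e_i$ joins the strands ending at $i$ and $i+1$, erases any closed loop, and creates the short arc $i\to i+1$.

**Lemma 1.** *If $\pi$ is not a rainbow, there is an $i$ such that $\sigma=e_i\pi$ has larger area than $\pi$, and so does every $\pi'\ne\pi$ with $e_i\pi'=\sigma$.*

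*Proof.* The map $e_i$ acts on any pattern in one of three ways.

- (a) The points $i,i+1$ belong to two side-by-side arcs, of lengths $\ell,m$. These become a short arc and an arc of length $\ell+m+1$ immediately enclosing it. The area increases by $2$.
- (b) They belong to two nested arcs, of lengths $\ell>m$. These become arcs of lengths $1$ and $\ell-m-1$. The area decreases.
- (c) They belong to the same arc, or one of them is the defect. One arc is replaced by a short arc. The area does not increase.

In case (a) the original pattern is determined by $i$ and its image. Indeed, if $a\to b$ immediately encloses $i\to i+1$, the original arcs were $a\to i$ and $i+1\to b$.

If $\pi$ is not a rainbow, then (a) applies for some $i$. To see this, note that the outermost arcs cover all points except the defect. If there are at least two of them, then two are adjacent. If there is only one, repeat the argument beneath it.

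For this $i$ we have $|\sigma|=|\pi|+2$. Any other preimage $\pi'$ of $\sigma$ falls under (b) or (c), so $|\pi'|\ge|\sigma|$. ∎

For $p\in(0,1)^L$, the matrix $T$ defines a Markov chain. The row consisting of $A$'s acts as the rotation $\rho:j\mapsto j+1$. Changing its tile in column $i+1$ to $B$ gives $\rho e_i$. By Lemma 1 the chain can increase the area until it reaches a rainbow, and then rotate to $\pi_0$.

Thus $\pi_0$ is accessible from every state. The fixed space of $T$ is therefore a line, spanned by the stationary law $P$, and $P_{\pi_0}>0$. This holds on an open set of $p$, so $T-1$ has corank one over $\mathbb C(p)$ and over every extension field. By Cramer's rule, $P$ is rational in $p$.

The functions $p_j=[z_j,t]/[t,z_j]$ are algebraically independent, so we may substitute them and define

$$
Z=\Delta/P_{\pi_0},\qquad \Psi=ZP.
$$

Then $\Psi$ is the unique fixed vector with $\Psi_{\pi_0}=\Delta$, and $Z$ is the sum of its components. So far these are only rational functions.

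## 3. Two identities for a pair of tiles

Let $w(a,b)=1-(1-a)b$. Using $q^3=1$ we have $1-p_i=(z_i-t)/(qt-q^{-1}z_i)$, and hence

$$
w(p_i,p_j)=\frac{t\,[z_i,z_j]}{[t,z_i]\,[t,z_j]}. \tag{2}
$$

For $i$ modulo $L$, let $\tau_i$ exchange $z_i$ and $z_{i+1}$, and put

$$
c_i=\frac{w(p_{i+1},p_i)}{w(p_i,p_{i+1})}=\frac{[z_{i+1},z_i]}{[z_i,z_{i+1}]},
\qquad R_i=c_i+(1-c_i)e_i.
$$

For $L\ge3$, let $T'$ be the transfer matrix on the columns $2,\dots,L-1$. Let $\phi$ insert the short arc $L\to1$ into a pattern on those points.

**Lemma 2.**

1. $R_iT=(\tau_iT)R_i$.
2. *If $w(p_L,p_1)=0$, then $T\phi=\phi T'$.*

*Proof.* Two adjacent tiles have six outer ends, which we call $W,N_1,N_2,S_1,S_2,E$.

For part 1, which is the Yang–Baxter equation, read the tiles as a three-strand diagram from $(W,N_1,N_2)$ to $(S_1,S_2,E)$. Let $f,g$ be the Temperley–Lieb diagrams on the first two and the last two strands. They satisfy $f^2=f$, $g^2=g$, $fgf=f$ and $gfg=g$. Put

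$$
U(a)=a+(1-a)f,\qquad V(a)=a+(1-a)g.
$$

With $a=p_i$ and $b=p_{i+1}$, the two tiles are $V(b)U(a)$. Expanding gives

$$
U(c)V(b)U(a)-V(a)U(b)V(c)=\bigl(w(b,a)-c\,w(a,b)\bigr)(f-g).
$$

For $c=c_i$ the right side vanishes. The first product is then the pair of tiles with $R_i$ glued below. The second is the exchanged pair with $R_i$ glued above. The other tiles are unaffected.

For part 2, take the tiles in columns $L,1$, with $N_1$ joined to $N_2$ by the short arc. The choice $BA$ joins $W$ to $E$ and $S_1$ to $S_2$. It therefore reproduces the short arc and lets the horizontal strand pass through. Each of the other three choices joins $W$ to $S_1$ and $S_2$ to $E$. Their total weight is $w(p_L,p_1)=0$, and $BA$ has weight $1$. ∎

## 4. The components are coprime polynomials

By Lemma 2, $R_iP$ is fixed by $\tau_iT$. Its components add up to $1$, so uniqueness gives

$$
\tau_iP=R_iP. \tag{3}
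$$

The only short arc of $\pi_0$ is $L\to1$. For $1\le i<L$, the pattern $\pi_0$ is therefore not in the image of $e_i$, and (3) gives $\tau_iP_{\pi_0}=c_iP_{\pi_0}$. Also $\tau_i\Delta=c_i\Delta$. Hence **$Z$ is symmetric in $z_1,\dots,z_L$.**

It follows that (3) holds for $\Psi$, for every $i$ modulo $L$. Solving for $e_i\Psi$, we obtain

$$
e_i\Psi=D_i\Psi,\qquad
D_ih:=\frac{[z_i,z_{i+1}]\,\tau_ih-[z_{i+1},z_i]\,h}{[z_i,z_{i+1}]-[z_{i+1},z_i]}. \tag{4}
$$

The numerator is antisymmetric in $z_i,z_{i+1}$, and the denominator is a nonzero constant times $z_{i+1}-z_i$. So $D_i$ preserves the space $\mathcal H\subset\mathbb C[z]$ of homogeneous polynomials of degree $\binom L2$.

Rotating the cylinder permutes the columns cyclically. Uniqueness of $P$ and symmetry of $Z$ thus give

$$
\Psi_{\rho\pi}(z_1,\dots,z_L)=\Psi_\pi(z_2,\dots,z_L,z_1). \tag{5}
$$

The rainbow components are therefore the cyclic shifts of $\Delta$, and they lie in $\mathcal H$. For any other $\pi$, take $i$ and $\sigma$ from Lemma 1. The $\sigma$-component of (4) reads

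$$
\Psi_\pi=D_i\Psi_\sigma-\sum_{\pi'\ne\pi,\ e_i\pi'=\sigma}\Psi_{\pi'}. \tag{6}
$$

Every pattern on the right has larger area than $\pi$. By downward induction on area, all components lie in $\mathcal H$. In particular they do not depend on $t$, and $Z\in\mathcal H$.

A common irreducible factor would divide $\Delta$, so it would be some $[z_i,z_j]$ with $i<j$. The cyclic shift of $\Delta$ beginning with $z_j$ contains instead the non-proportional factor $[z_j,z_i]$. Hence there is no common factor.

## 5. The sum

We prove (1) by induction on $L$. It holds for $L=1$. For $L=2$ it reads $[z_1,z_2]+[z_2,z_1]=z_1+z_2$.

Let $L\ge3$. A prime will denote the corresponding object of size $L-2$, in the variables $z_2,\dots,z_{L-1}$. Specialise

$$
z_1=qu,\qquad z_L=q^2u,\qquad\text{and put}\qquad \Pi=\prod_{j=2}^{L-1}(z_j-u).
$$

**The left side.** Now $[z_L,z_1]=0$, so (4) becomes $e_L\Psi=\Psi$. Hence $\Psi=\phi v$ for some vector $v$. By (2), Lemma 2 and injectivity of $\phi$, we have $T'v=v$. So $v=\kappa\Psi'$ for a scalar $\kappa$.

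Since $\phi\pi_0'=\pi_0$, this scalar is $\Delta/\Delta'$. We have $[qu,q^2u]=-u$ and $[qu,z]\,[z,q^2u]=(z-u)^2/3$. Therefore

$$
\Psi=\kappa\,\phi\Psi',\qquad Z=\kappa Z',\qquad \kappa=-3^{-(L-2)}\,u\,\Pi^2. \tag{7}
$$

**The right side.** Each Schur polynomial equals $\det(z_i^{m_j})/\prod_{i<j}(z_j-z_i)$, with exponents

$$
m=(0,1,3,4,6,7,\dots)\ \text{ for }\lambda,\qquad
m=(0,2,3,5,6,8,\dots)\ \text{ for }\mu.
$$

In both cases $m_{j+2}=m_j+3$. List the variables $qu,q^2u$ first. For $j=L,L-1,\dots,3$, subtract $u^3$ times column $j-2$ from column $j$. The first two rows now vanish outside the first two columns. The complementary block is the matrix of size $L-2$, with the row of $z_j$ multiplied by $z_j^3-u^3$.

Dividing by the Vandermonde product gives

$$
s=\frac{(q^2u)^{m_2}-(qu)^{m_2}}{q^2u-qu}\;\Pi\;s',
$$

that is,

$$
s_\lambda=\Pi\,s'_\lambda,\qquad s_\mu=-u\,\Pi\,s'_\mu. \tag{8}
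$$

**Comparison.** We have $\lfloor (L-1)^2/4\rfloor-\lfloor (L-3)^2/4\rfloor=L-2$. By (7), (8) and induction, the difference of the two sides of (1) vanishes on the hyperplane $z_L=qz_1$.

This difference is symmetric, so it vanishes on all $L(L-1)$ distinct hyperplanes $z_j=qz_i$ with $i\ne j$. Its degree is at most $L(L-1)/2$, so it is zero. The theorem is proved. ∎

## 6. Consequences

### The homogeneous model

**Corollary.** *If all $p_j$ equal $p\in(0,1)$, the stationary vector with smallest component $1$ is $\Psi(1,\dots,1)$. Its components are positive integers, and their sum is*

$$
3^{-\lfloor (L-1)^2/4\rfloor}s_\lambda(1^L)\,s_\mu(1^L)=1,2,3,10,25,140,588,\dots\qquad(L=1,2,\dots).
$$

By [O, RS], this expression is the number of half-turn symmetric alternating sign matrices of order $L$.

*Proof.* Set $z_j=1$ and choose $t$ with $[1,t]/[t,1]=p$. Then $\Psi$ is stationary and $\Psi_{\pi_0}=1$. It remains to show that all components are positive integers.

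Every pattern is accessible from $\pi_0$, by induction on $L$. For $L\le2$ this follows by rotation. For $L\ge3$, rows with $BA$ in columns $L,1$ imitate the chain of size $L-2$, and every pattern is a rotation of one in the image of $\phi$. This gives positivity.

For integrality, return to general $z$ and multiply $\Psi$ by the symmetric factor $\gamma=t^{\binom L2}\prod_j[t,z_j]^{1-L}$. By (2),

$$
\gamma\Delta=\prod_{i<j}w(p_i,p_j),\qquad
D_ih=\frac{w(p_i,p_{i+1})\,\tau_ih-w(p_{i+1},p_i)\,h}{p_i-p_{i+1}}.
$$

So (5) and (6) give $\gamma\Psi_\pi\in\mathbb Z[p_1,\dots,p_L]$. At $t=z_1=\dots=z_L=1$ we have $\gamma=1$ and all $p_j=1$. Since $\Psi$ is independent of $t$, its components at $z=(1,\dots,1)$ are integers. ∎

### The odd spin chain

Let $L=2n+1$ and $\xi=e^{i\pi/6}$. The standard map $S$ from loops to spins [BKW] places

$$
\xi\,|+\rangle_a|-\rangle_b+\xi^{-1}|-\rangle_a|+\rangle_b
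$$

on each arc $a\to b$, and $|+\rangle$ on the defect. The six-vertex and XXZ eigenvector studied in [DZZ] is proportional to $S\Psi$. Let $\alpha_0$ consist of $n+1$ plus signs followed by $n$ minus signs, and put

$$
\Theta=\Delta(z_1,\dots,z_{n+1})\,\Delta(z_{n+2},\dots,z_L).
$$

**Proposition.** *The vector $\tilde\Psi=3^{n^2/2}S\Psi/s_\lambda$ satisfies*

$$
\tilde\Psi_{\alpha_0}=z_{n+2}\cdots z_L\,\Theta,\qquad
\sum_\alpha\tilde\Psi_\alpha=3^{-n(n-1)/2}s_\mu,\qquad
\sum_\alpha\tilde\Psi_\alpha^2=3^{-n^2}s_\mu^2.
$$

*Proof.* The components of $S\pi$ add up to $(\xi+\xi^{-1})^n=3^{n/2}$. Also $\sum_\alpha(S\pi)_\alpha(S\sigma)_\alpha=1$ for all patterns $\pi,\sigma$. To see this, glue $\pi$ to the reflection of $\sigma$ and read spins as orientations. Each half-turn has weight $\xi^{\pm1}$ according to its sense. A closed loop contributes $\xi^2+\xi^{-2}=1$, and the defect line has total turning zero. The last two formulas now follow from (1).

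For the first, let $F=(S\Psi)_{\alpha_0}$ and $G=F/\Theta$. If $i\ne n+1,L$, the spins of $\alpha_0$ at $i,i+1$ agree, so (4) gives $D_iF=0$. Thus $G$ is symmetric within each of the two blocks of variables. Its denominator divides both $\Theta$ and the polynomial obtained from $\Theta$ by reversing each block. These are coprime, so $G$ is a polynomial, homogeneous of degree $n(n+1)$.

Specialise either $(z_L,z_1)$ or $(z_{n+1},z_{n+2})$ to $(q^2u,qu)$. Let $\Pi$ be the product of $z_j-u$ over the other variables. By (7) and (5), $F/F'$ equals $\xi^{-1}\kappa$ or $\xi\kappa$ respectively. The ratio $\Theta/\Theta'$ equals $3^{-n}(q-q^{-1})\Pi$ times $q^{-1}$ or $-q$ respectively. In both cases

$$
G=3^{1/2-n}\,z_*\,\Pi\,G',
$$

where $z_*$ is the specialised variable in the second block.

By (8), the polynomial $3^{-n^2/2}z_{n+2}\cdots z_L\,s_\lambda$ satisfies the same recursions, and it equals $G$ when $n=0$. By induction, its difference with $G$ vanishes on the $2n(n+1)$ hyperplanes $z_j=q^{\pm1}z_i$ with $i\le n+1<j$. This number exceeds the degree, so the difference is zero. ∎

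### The coprimality hypothesis

We did not need this hypothesis of [DZZ], but it too has a short proof. At $z_L=0$, the pair $(s_\lambda,s_\mu)$ becomes $(s_\mu,\ z_1\cdots z_{L-1}s_\lambda)$, formed in size $L-1$. These two polynomials are coprime by induction, because $\mu$ has last part zero and so no variable divides $s_\mu$. A nonconstant common factor in size $L$ would be homogeneous, and would restrict to a nonzero common factor of the same degree. Hence there is none.

## References

- [ANS] K. Al Qasimi, B. Nienhuis, J. V. Stokman, *Towers of solutions of qKZ equations and their applications to loop models*, arXiv:1903.08677.
- [BKW] R. J. Baxter, S. B. Kelland, F. Y. Wu, *Equivalence of the Potts model or Whitney polynomial with an ice-type model*, J. Phys. A 9 (1976), 397–406.
- [CS] L. Cantini, A. Sportiello, *Proof of the Razumov–Stroganov conjecture*, J. Combin. Theory Ser. A 118 (2011), 1549–1574; *A one-parameter refinement of the Razumov–Stroganov correspondence*, arXiv:1202.5253.
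- [DZ] P. Di Francesco, P. Zinn-Justin, *Around the Razumov–Stroganov conjecture: proof of a multi-parameter sum rule*, Electron. J. Combin. 12 (2005), R6.
- [DZZ] P. Di Francesco, P. Zinn-Justin, J.-B. Zuber, *Sum rules for the ground states of the O(1) loop model on a cylinder and the XXZ spin chain*, arXiv:math-ph/0603009.
- [KP] M. Kasatani, V. Pasquier, *On polynomials interpolating between the stationary state of a O(n) model and a Q.H.E. ground state*, arXiv:cond-mat/0608160.
- [O] S. Okada, *Enumeration of symmetry classes of alternating sign matrices and characters of classical groups*, arXiv:math/0408234.
- [RS] A. V. Razumov, Yu. G. Stroganov, *Enumerations of half-turn symmetric alternating-sign matrices of odd order*, arXiv:math-ph/0504022.
- [SU] K. Shigechi, M. Uchiyama, *$A_k$ generalization of the O(1) loop model on a cylinder: affine Hecke algebra, q-KZ equation and the sum rule*, arXiv:math-ph/0612001.
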